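\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremagain}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\sc An Elementary Proof of the Limit Theorem\\[2pt]
for Egalitarian Voting Weights}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\sc Abstract}
\end{center}

{\small\noindent
An assembly of $m$ delegates with independent random ideal points adopts the
weighted median of these points. Kurz, Maaser and Napel showed that, as
$m\to\infty$, a delegate's probability of being pivotal becomes proportional to
her \emph{voting weight} times the \emph{density} of her ideal point at the
common median. Their proof reduces the claim to Neyman's limit theorem for the
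Shapley value. We give a short, self-contained proof whose only tools are
Chebyshev's inequality and the recurrence for binomial probabilities. It rests
on an exact symmetry between any two delegates, which appears when one of them
is allowed to split her vote. The densities need only be positive and
continuous at the median.

\begin{description}
\item[Keywords:] two-tier voting; weighted median; pivot probability; square
root rule; Penrose's limit theorem
\item[JEL codes:] C71; D63; D70
\end{description}}

\section{Introduction}

The Council of the European Union and the US Electoral College both bring
together delegations that speak for very unequal numbers of citizens. A
designer who wants all citizens to have the same influence on such a body must
know how a delegate's voting weight translates into her chance of being
decisive. Penrose (1946) studied this question for binary decisions and arrived
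at his square root rule. Simulations by Maaser and Napel (2007) indicated that a
similar rule applies when policies are chosen from an interval.

Kurz, Maaser and Napel (2012), henceforth KMN, supplied the theorem behind this
finding.\footnote{A revised version appeared as Kurz, Maaser and Napel (2017).
Theorem numbers and descriptions of proofs refer here to the arXiv text. We have
not examined the appendix of the journal version.} In a large assembly,
delegate~$i$ is the weighted median with a probability that is asymptotically
proportional to $w_if_i(M)$. Here $w_i$ is her weight, $f_i$ is the density of
her ideal point, and $M$ is the median shared by all ideal point distributions.

KMN's proof conditions on how many delegates of each type lie to the left of,
inside, and to the right of a shrinking interval around $M$. It shows that the
orderings of those inside are almost equally likely, and then applies Neyman's
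(1982) renewal theorem for sampling without replacement to the voting game among
them. Proportionality to the weights is thus imported from Neyman's theorem. The
comparison of orderings also needs densities that are flat at $M$. To cover
merely continuous densities, KMN appeal to an unpublished extension of that
theorem. We know of no earlier proof that does without Neyman's results.

This paper derives the proportionality directly, by comparing two delegates $i$
and $j$ in a yes--no vote. Imagine that $j$ casts a uniformly distributed
fraction of her weight, and compute the probability that $i$ swings the outcome.
Then exchange the roles of $i$ and $j$. The two probabilities have \emph{exactly}
the ratio $w_i:w_j$, whatever the other delegates do. Moreover, if $i$ has many
replicas, the way in which $j$ votes hardly affects $i$'s swing probability,
because adjacent binomial probabilities are nearly equal. One integration turns
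these two facts into the theorem. We need no comparison of orderings, no renewal
theory, and no local or central limit theorem.

Several ingredients have precedents. Restricting attention to a neighborhood of
$M$, and using the symmetry of delegates of the same type, are taken from KMN.
They also observe in a heuristic footnote that a delegate located exactly at $M$
is pivotal with a probability equal to her Penrose--Banzhaf index. Lindner and
Machover (2004) had shown this index to be asymptotically proportional to weight
for replicated integer weights, using a local limit theorem. Our argument can be
read as a rigorous version of that footnote, valid for real weights and for all
locations near $M$. Writing a pivot probability as an integral of swing
probabilities goes back to Owen (1972), and Kurz (2018) points informally to the
role of flat binomial probabilities in such limit results. Extracting a binomial
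summand in order to gain smoothness is a standard device (McDonald 1979;
R\"ollin and Ross 2015). Finally, the symmetry between $i$ and $j$ is an instance
of the averaging trick in the textbook proof that Haar measure is unique.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:limit} states the
theorem and its consequence for the choice of weights, and
Section~\ref{sec:conclusion} concludes. The complete proof is in the appendix.

\section{Model and Design Problem}\label{sec:model}

Assembly $\R^m$ consists of delegates $1,\ldots,m$. Delegate $i$ has a real
voting weight $w_i\ge 0$, and not all weights are zero. Her \emph{ideal point}
$\lambda_i$ has distribution function $F_i$ and density $f_i$. The ideal points
are mutually independent, and therefore almost surely distinct. A coalition wins
if its weight exceeds $q\equiv\frac12\sum_{k=1}^m w_k$.

Add up the weights in the order of the ideal points, from left to right. The
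delegate whose weight first lifts the total above $q$ is \emph{pivotal}. That
is, $i$ is pivotal if
\begin{equation}\label{eq:pivotal}
q-w_i<\sum_{k\colon\lambda_k<\lambda_i}w_k\le q .
\end{equation}
Her ideal point is the collective decision $x^*$. We write $\pi_i(\R^m)$ for the
probability that $i$ is pivotal. These probabilities sum to one.

In the two-tier application, $\lambda_i$ is the median of the exchangeable ideal
points of the $n_i$ citizens in constituency $i$, where $n_i$ is odd. Each of
them determines $x^*$ with probability $\pi_i(\R^m)/n_i$. The design problem is
to find weights for which this quantity is approximately the same in all
constituencies.

\section{Pivot Probabilities for Many Constituencies}\label{sec:limit}

Consider a chain $\R^1\subset\R^2\subset\ldots$ of assemblies that grows by one
delegate at a time. We call the chain \emph{regular} if the following conditions
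hold.
\begin{enumerate}
\item[(i)] Each delegate belongs to one of finitely many \emph{types}. Delegates
of the same type have the same weight and the same density, and some type has
positive weight.
\item[(ii)] There is a $\beta>0$ such that, for all large $m$, every type has at
least $\beta m$ members in $\R^m$.
\item[(iii)] All $F_i$ have the same median $M$, and each $f_i$ is positive and
continuous at the point~$M$.
\end{enumerate}

\begin{theorem}\label{thm:main}
In a regular chain, every delegate $i$ satisfies
\begin{equation}\label{eq:level}
\lim_{m\to\infty}\ \pi_i(\R^m)\sum_{k=1}^m w_kf_k(M)=w_if_i(M).
\end{equation}
Consequently, whenever $w_j>0$,
\begin{equation}\label{eq:ratio}
\lim_{m\to\infty}\frac{\pi_i(\R^m)}{\pi_j(\R^m)}=\frac{w_if_i(M)}{w_jf_j(M)}.
\end{equation}
\end{theorem}

This contains KMN's Theorem~1. The latter asserts (\ref{eq:ratio}) under the
same conditions, except that continuity is strengthened to a local bound
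$|f_i(x)-f_i(M)|\le c(x-M)^2$.\footnote{KMN write the bound as $cx^2$, which
presumes the normalization $M=0$. It forces $f_i'(M)=0$, and so excludes
exponential distributions, for example.}

The two factors in $w_if_i(M)$ have separate origins. The decision is very
likely to lie close to $M$, and $f_i(M)$ measures how often delegate $i$ is
found there. Given that she is located at some $x$ near $M$, she is pivotal if
the weight to her left falls into a window of length $w_i$. The probability of
this is nearly proportional to $w_i$, with a factor that is common to all
delegates. That factor depends on $x$, on $m$ and on the arithmetic of the
weights. The proof is short because it never computes it.

KMN's solution of the design problem can be read off from (\ref{eq:ratio}).

\begin{corollary}[KMN]
If $w_i$ is proportional to $n_i/f_i(M)$ in a regular chain, then the ratio of
any two citizens' probabilities of determining $x^*$ tends to one.
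\end{corollary}

For example, let all citizens' ideal points be i.i.d., with a distribution
function $G$ whose density $g$ is positive and continuous at its median $M$. The
median of $n_i=2h+1$ such points has density
$f_i=n_i\binom{2h}{h}G^h(1-G)^hg$, which satisfies (iii). The corollary then
prescribes weights proportional to $4^h/\binom{2h}{h}$. By Stirling's formula,
this is asymptotically a constant multiple of $\sqrt{n_i}$, which is KMN's
\emph{square root rule}.

\section{Concluding remarks}\label{sec:conclusion}

The replica structure in conditions (i) and (ii) does more than exclude
irregular weight sequences. It places a binomial summand with step size $w_i$
inside the vote count that delegate $i$ faces, and this alone makes her influence
proportional to her weight. Neyman's theorem covers games without any replicas
and is not reproved here. That generality is simply not needed for KMN's result.

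\appendix
\section{Proof of Theorem~\ref{thm:main}}

\begin{theoremagain}
In a regular chain, $\pi_i(\R^m)\sum_{k=1}^m w_kf_k(M)\to w_if_i(M)$ for every
delegate $i$. Consequently, \eqref{eq:ratio} holds whenever $w_j>0$.
\end{theoremagain}

\subsection{Overview}

\emph{Step~1} bounds the difference between adjacent binomial probabilities.
\emph{Step~2} combines this bound with the vote-splitting symmetry in order to
compare two delegates at a fixed location. \emph{Step~3} integrates over the
location.

Throughout, $m$ is large and $\pi_i\equiv\pi_i(\R^m)$. Constants in $O(\cdot)$
depend only on $\beta$ and on the finitely many weights and densities. For
$x\in\mathbb{R}$ let $B_k(x)$ be the indicator of $\{\lambda_k<x\}$, and define
$i$'s \emph{swing probability} at $x$ by
\[
s_i(x)\equiv\Pr\Big(q-w_i<\sum_{k\ne i}w_kB_k(x)\le q\Big).
\]
By (\ref{eq:pivotal}) and independence, every Borel set $J\subseteq\mathbb{R}$
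satisfies
\begin{equation}\label{eq:integral}
\Pr(i\text{ is pivotal and }\lambda_i\in J)=\int_J s_i(x)f_i(x)\,dx .
\end{equation}

\subsection{Proof}

\subsubsection*{Step 1: Adjacent binomial probabilities are nearly equal}

\begin{lemma}\label{lem:binomial}
Let $N$ be binomial with parameters $n$ and $p\in(0,1)$, and let
$b(k)\equiv\Pr(N=k)$. Then for all $k\in\mathbb{Z}$
\[
|b(k)-b(k-1)|\le\frac{1}{(n+1)p(1-p)} .
\]
\end{lemma}

\begin{proof}
Put $\mu\equiv(n+1)p$. The recurrence $k(1-p)\,b(k)=(n+1-k)p\,b(k-1)$ holds for
all $k\in\mathbb{Z}$ and can be rearranged as
\begin{equation}\label{eq:recurrence}
\mu(1-p)\big(b(k)-b(k-1)\big)=(\mu-k)\big[(1-p)\,b(k)+p\,b(k-1)\big].
\end{equation}
So $b$ is non-decreasing up to $\lfloor\mu\rfloor$ and non-increasing from there
on. If $k\le\mu$, the square bracket is therefore no larger than any of
$b(k),\ldots,b(\lfloor\mu\rfloor)$. If $k>\mu$, it is no larger than any of
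$b(\lfloor\mu\rfloor),\ldots,b(k-1)$. In both cases the list has at least
$|\mu-k|$ terms, and their sum is at most~1. Hence the right side of
(\ref{eq:recurrence}) has absolute value at most~1.
\end{proof}

\subsubsection*{Step 2: Swing probabilities are nearly proportional to weights}

\begin{lemma}\label{lem:swing}
Uniformly in $i,j\le m$ and in all $x$ with
$F_i(x),F_j(x)\in[\frac14,\frac34]$,
\[
w_js_i(x)-w_is_j(x)=O(1/m).
\]
\end{lemma}

\begin{proof}
The left side vanishes if $i$ and $j$ have the same type, or if one of them has
weight zero and thus never swings. So assume that their types differ and that
$w_i,w_j>0$. Let $Z\equiv\sum_{k\ne i,j}w_kB_k(x)$ and
\[
\sigma_i(u)\equiv\Pr(q-w_i<Z+u\le q).
\]
This is $i$'s swing probability when $j$ contributes the weight $u$. We compare
two averages of $\sigma_i$ over $[0,w_j]$.

First, $j$ actually contributes $w_jB_j(x)$, independently of $Z$. Thus
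\begin{equation}\label{eq:bloc}
s_i(x)=(1-F_j(x))\,\sigma_i(0)+F_j(x)\,\sigma_i(w_j).
\end{equation}
Second, with $D(u)\equiv\Pr(Z+u\le q)$ we have $\sigma_i(u)=D(u)-D(u+w_i)$. The
uniform average of $\sigma_i$ is therefore $T/w_j$, where
\begin{equation}\label{eq:split}
T\equiv\int_0^{w_j}\sigma_i(u)\,du
=\int_0^{w_i}D(u)\,du+\int_0^{w_j}D(u)\,du-\int_0^{w_i+w_j}D(u)\,du .
\end{equation}
The last expression is \emph{symmetric in $i$ and $j$}.

The two averages are close because $\sigma_i$ is nearly constant. To see this,
write $Z=w_iN+Y$, where $N$ is the sum of $B_k(x)$ over the $n$ other delegates
of $i$'s type. Then $N$ is independent of $Y$ and binomial with parameters $n$
and $F_i(x)$, where $n+1\ge\beta m$. Given $Y$, exactly one integer value of $N$
satisfies $q-w_i<w_iN+Y+u\le q$. With $b(k)=\Pr(N=k)$, this gives
\[
\sigma_i(u)=\E\; b\Big(\Big\lfloor\frac{q-Y-u}{w_i}\Big\rfloor\Big).
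\]
As $u$ ranges over $[0,w_j]$, the argument of $b$ changes by at most
$\lceil w_j/w_i\rceil$. By Lemma~\ref{lem:binomial}, any two values of
$\sigma_i$ on this interval differ by at most
$\lceil w_j/w_i\rceil\cdot 16/(3\beta m)$, and so do any two averages of them.
Hence (\ref{eq:bloc}) and (\ref{eq:split}) yield $w_js_i(x)=T+O(1/m)$.
Exchanging $i$ and $j$ yields $w_is_j(x)=T+O(1/m)$ with the same $T$.
\end{proof}

\subsubsection*{Step 3: From swing probabilities to pivot probabilities}

Put $a_k\equiv w_kf_k(M)$ and $A\equiv\sum_{k=1}^m a_k$, and note that
$A\ge\beta m\max_k a_k>0$. Let $\eps\equiv m^{-1/3}$ and
$I\equiv[M-\eps,M+\eps]$. By (i) and (iii), for large $m$ we have
$f_k\ge\frac12f_k(M)$ and $\frac14\le F_k\le\frac34$ on $I$ for all $k$, and
\[
\delta\equiv\max_k\,\sup_{x\in I}\Big|\frac{f_k(M)}{f_k(x)}-1\Big|\to0 .
\]

The decision rarely falls outside $I$. Indeed, let
$S(x)\equiv\sum_k w_kB_k(x)$. Since $F_k(M)=\frac12$ for all $k$, we have
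$\E S(M-\eps)\le q-\eps A/2$ and $\E S(M+\eps)\ge q+\eps A/2$. On the other
hand, $x^*<M-\eps$ implies $S(M-\eps)>q$, and $x^*>M+\eps$ implies
$S(M+\eps)\le q$. The variance of $S(x)$ is $O(m)$, so Chebyshev's inequality
gives
\begin{equation}\label{eq:tail}
\eta\equiv\Pr(x^*\notin I)=O\Big(\frac{1}{m\eps^2}\Big)\to0 .
\end{equation}

As $i$ ranges over the members of one type, the events in (\ref{eq:integral})
are disjoint, equally likely, and contained in $\{x^*\in J\}$. So
$\int_Js_if_i\le\Pr(x^*\in J)/(\beta m)$. Taking $J=\mathbb{R}\setminus I$ and
$J=I$, we get
\[
\Big|\pi_i-f_i(M)\int_Is_i\Big|
\le\int_{\mathbb{R}\setminus I}s_if_i+\delta\int_Is_if_i
\le\frac{\eta+\delta}{\beta m}.
\]
Together with Lemma~\ref{lem:swing}, this shows that uniformly in $i,j\le m$
\[
a_j\pi_i-a_i\pi_j
=f_i(M)f_j(M)\int_I(w_js_i-w_is_j)+O\Big(\frac{\eta+\delta}{m}\Big)
=O\Big(\frac{\eps+\eta+\delta}{m}\Big).
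\]
Now sum over $j=1,\ldots,m$ and use $\sum_j\pi_j=1$. The result is
\begin{equation}\label{eq:final}
A\pi_i-a_i=O(\eps+\eta+\delta)\to0,
\end{equation}
which is (\ref{eq:level}). If $w_j>0$, then $A\pi_j\to a_j>0$, and division
gives (\ref{eq:ratio}). \hfill$\blacksquare$

\subsection{Remarks}

Two extensions follow from the same argument. First, it yields a rate of
convergence. The error bound in (\ref{eq:final}) is valid for any positive
sequence $\eps\to0$. Hoeffding's (1963, Theorem~2) inequality for sums of
independent bounded variables gives
$\Pr(|S(x)-\E S(x)|\ge t)\le2\exp(-2t^2/\sum_kw_k^2)$ for $t>0$. It improves
(\ref{eq:tail}) to $\eta\le4\exp(-\kappa m\eps^2)$ for some constant
$\kappa>0$. Suppose that $|f_k(x)-f_k(M)|=O(|x-M|)$ near $M$, as is the case
under KMN's assumptions. Then $\delta=O(\eps)$, and the choice
$\eps=\sqrt{(\log m)/(\kappa m)}$ shows that the errors in (\ref{eq:level}) and
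(\ref{eq:ratio}) are $O\big(\sqrt{(\log m)/m}\,\big)$.

Second, simple majority matters only through the identity $\E S(M)=q$. The
theorem remains true for the quota $q=\gamma\sum_kw_k$ with $\gamma\in(0,1)$, if
$M$ in (iii) is a common $\gamma$-quantile. One replaces $[\frac14,\frac34]$ by
$[\frac{\gamma}{2},\frac{1+\gamma}{2}]$ and adjusts the constant $16/3$. When
all ideal points are uniform on $[0,1]$, $\pi_i$ is the Shapley value. Its
asymptotic proportionality to weight, which Lindner and Machover (2004) obtained
from Neyman's work, thus follows for chains satisfying (i) and (ii) as a special
case.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}%
\setlength{\itemsep}{0pt}}
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. \emph{Journal of the American Statistical Association 58}, 13--30.
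\item Kurz, S. (2018). A note on limit results for the Penrose-Banzhaf index.
arXiv:1808.03197.
\item Kurz, S., N. Maaser, and S. Napel (2012). On the egalitarian weights of
nations. arXiv:1211.5908.
\item Kurz, S., N. Maaser, and S. Napel (2017). On the democratic weights of
nations. \emph{Journal of Political Economy 125}, 1599--1634.
\item Lindner, I. and M. Machover (2004). L.\,S. Penrose's limit theorem: proof
of some special cases. \emph{Mathematical Social Sciences 47}, 37--49.
\item Maaser, N. and S. Napel (2007). Equal representation in two-tier voting
systems. \emph{Social Choice and Welfare 28}, 401--420.
\item McDonald, D.\,R. (1979). On local limit theorem for integer-valued random
variables. \emph{Theory of Probability and Its Applications 24}(3).
\item Neyman, A. (1982). Renewal theory for sampling without replacement.
\emph{Annals of Probability 10}, 464--481.
\item Owen, G. (1972). Multilinear extensions of games. \emph{Management
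Science 18}(5), P64--P79.
\item Penrose, L.\,S. (1946). The elementary statistics of majority voting.
\emph{Journal of the Royal Statistical Society 109}, 53--57.
\item R\"ollin, A. and N. Ross (2015). Local limit theorems via
Landau--Kolmogorov inequalities. \emph{Bernoulli 21}, 851--880.
\end{list}}

\end{document}
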